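\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\J}{\mathbf{J}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\magn}{mag}
\DeclareMathOperator{\val}{val}

\title{Beyond ultra log-concavity for independent sets of valuated matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

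\begin{document}

\begin{abstract}
The weighted numbers of independent sets of a valuated matroid were recently shown to be ultra log-concave. We prove a stronger inequality, in which the size of the ground set is replaced by an average number of parallel classes and a remainder term appears, and we determine all cases of equality. The result holds for valuated polymatroids, with the magnitude of an ultrametric as the local invariant. It yields the optimal log-concavity constant for valuated matroids realizable over a given local field. Our main tool is a local-to-global inequality for bordered Hessians of Lorentzian polynomials. We also use it to sharpen the ultra log-concavity of valuated bimatroids and to prove a sharp Mason inequality for fractional powers of the coefficients of a Lorentzian polynomial.
\end{abstract}

\maketitle

\section*{Introduction}

The valuated matroids of Dress and Wenzel \cite{DW} record the valuations of the maximal minors of a matrix, just as matroids record which of these minors vanish. In \cite{GRSU}, Giansiracusa, Rinc\'on, Schleis, and Ulirsch carried Mason's log-concavity conjecture over to valuated matroids and proved a companion result for valuated polymatroids and one for valuated bimatroids. We strengthen all three of their theorems.

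Throughout, $E$ is a set with $n$ elements, $0<q\le 1$ is fixed, and $q^\infty=0$. We write $\Delta_E^r$ and $\Delta_E^{\le r}$ for the sets of $\alpha\in\Z_{\ge0}^E$ whose coordinate sum $|\alpha|$ is equal to $r$ and at most $r$, respectively. A function $\nu\colon\Delta_E^r\to\R\cup\{\infty\}$ that is finite somewhere is \textbf{$M$-convex}, or a \textbf{valuated polymatroid} of rank $r$, if for all $\alpha,\beta$ and $s$ with $\alpha_s>\beta_s$ there is a $t$ with $\alpha_t<\beta_t$ and
\begin{equation}\label{eq_exchange}
\nu(\alpha)+\nu(\beta)\ \ge\ \nu(\alpha-e_s+e_t)+\nu(\beta+e_s-e_t).
\end{equation}
It is a \textbf{valuated matroid} if it is finite only on $0/1$-vectors, which we identify with subsets of $E$. Following Murota \cite{Mur} and \cite{GRSU}, we extend $\nu$ to $\Delta_E^{\le r}$ by $\widetilde\nu(\alpha)=\min\{\nu(\beta)\mid \beta\ge\alpha\}$.

\subsection*{An averaged Mason inequality for valuated matroids}
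Given a valuated matroid of rank $r$, put $w(S)=q^{\widetilde\nu(S)}$. The $k$-sets with $w(S)>0$ form the collection $\cI_k$ of independent $k$-sets of the underlying matroid, and we set $I_k=\sum_{S\in\cI_k}w(S)$. By \cite[Theorem A]{GRSU} we have $I_k^2\ge(1+\frac1k)I_{k-1}I_{k+1}$ for $1\le k<r$. Ardila-Mantilla, Cristancho, Denham, Eur, Huh, and Wang \cite[Theorem 1.4]{ACDEHW} answered \cite[Question 4.1]{GRSU} by improving this to \textbf{ultra log-concavity},
\begin{equation}\label{eq_ULC}
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{n-k}\Big)I_{k-1}I_{k+1}.
\end{equation}

For $S\in\cI_{k-1}$, let $p(S)$ be the number of parallel classes of non-loops in the contraction of the underlying matroid by $S$, so that $2\le p(S)\le n-k+1$. For $T\in\cI_k$, let
\[
\ext(T)=\sum_{j\notin T}\frac{w(T\cup j)}{w(T)}
\]
be the weighted number of extensions of $T$.

\begin{maintheorem}\label{thmA}
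For every valuated matroid of rank $r$ and all $1\le k<r$ we have
\begin{equation}\label{eq_A}
\frac{I_k^2}{I_{k+1}}\ \ge\ \sum_{T\in\cI_k}\frac{w(T)}{\ext(T)}\ +\sum_{S\in\cI_{k-1}}\frac{p(S)}{p(S)-1}\,w(S).
\end{equation}
In particular, with the mean $\bar p=\frac1{I_{k-1}}\sum_{S\in\cI_{k-1}}p(S)w(S)\le n-k+1$, we have
\begin{equation}\label{eq_mean}
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{\bar p-1}\Big)I_{k-1}I_{k+1}.
\end{equation}
Equality holds in \eqref{eq_ULC} if and only if $w$ is constant on the $(k+1)$-subsets of $E$.
\end{maintheorem}

The gain can be unbounded: in Example \ref{ex_designs}, \eqref{eq_A} is an equality while the ratio of the two sides of \eqref{eq_ULC} tends to infinity.

For matroids without a valuation, log-concavity is due to \cite{AHK}, inequality \eqref{eq_ULC} to \cite{ALOV,BH}, and its equality case to \cite{MNY}. Chan and Pak \cite[Theorem 1.4]{CP} proved \eqref{eq_mean} for such matroids with the maximum of $p(S)$ in place of the mean. More recently, Dong, Liu, and Mao \cite[Theorem 1.1]{DLM} derived a weighted inequality for flats from the Hodge--Riemann relations, which also recovers \eqref{eq_ULC} for matroids. Applying it to the free coextension with suitable weights, one can deduce \eqref{eq_A} for trivial valuations. We therefore claim novelty for the valuated case, which their inequality does not address. The coefficientwise inequality \cite[Theorem 1.6]{ACDEHW} is a refinement in another direction and is not a consequence of our results.

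\subsection*{Valuated polymatroids and magnitude}
The number $p(S)$ ignores the valuation. To replace it by a finer invariant, we work in greater generality. A function $\phi$ on $\Delta_E^{\le r}$ is \textbf{$M^\natural$-convex} if its homogenization $(r-|\alpha|,\alpha)\mapsto\phi(\alpha)$ is $M$-convex on $\Delta^r_{\{0\}\sqcup E}$. By \cite[Proposition 1.3]{GRSU}, the extension $\widetilde\nu$ of every valuated polymatroid is $M^\natural$-convex, and clearly $\widetilde\nu(0)<\infty$.

For any finitely supported function $w\colon\Z_{\ge0}^E\to\R_{\ge0}$ we set
\[
\cI_k=\{\alpha\in\Delta_E^k\mid w(\alpha)>0\},\qquad I_k=\sum_{\alpha\in\cI_k}\frac{w(\alpha)}{\alpha!},\qquad L(\alpha)=\{i\in E\mid w(\alpha+e_i)>0\},
\]
where $\alpha!=\prod_i\alpha_i!$. When $w(\alpha)>0$, we define $\ext(\alpha)$ and the \textbf{local matrix} $D^\alpha$ by
\[
\ext(\alpha)=\sum_{j\in E}\frac{w(\alpha+e_j)}{w(\alpha)},\qquad
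D^\alpha_{ij}=\frac{w(\alpha)\,w(\alpha+e_i+e_j)}{w(\alpha+e_i)\,w(\alpha+e_j)}\quad\text{for }i,j\in L(\alpha).
\]
Let $\J$ be the all-ones matrix. If $w=q^\phi$ for an $M^\natural$-convex function $\phi$, then $\J-D^\alpha$ is positive semidefinite by Proposition \ref{prop_ultra}. Its \textbf{magnitude} (see \cite{Lei}) is given by
\[
\frac1{\magn(\alpha)}=\min\Big\{a^T(\J-D^\alpha)a\ \Big|\ a\in\R^{L(\alpha)},\ \sum_ia_i=1\Big\}.
\]
If $D^\alpha\neq0$, the constant vector shows that $\magn(\alpha)\in(1,\infty]$.

\begin{maintheorem}\label{thmB}
Let $\phi$ be $M^\natural$-convex with $\phi(0)<\infty$ and let $w=q^\phi$. If $k\ge1$ and $I_{k+1}>0$, then
\begin{equation}\label{eq_B}
\frac{I_k^2}{I_{k+1}}\ \ge\ \sum_{\beta\in\cI_k}\frac{w(\beta)}{\beta!\,\ext(\beta)}\ +\sum_{\alpha\in\cI_{k-1}}\frac{w(\alpha)}{\alpha!}\Big(1+\frac1{\magn(\alpha)-1}\Big).
\end{equation}
Equality holds if and only if $\ext(\beta)=\ext(\beta')$ for all $\beta,\beta'\in\cI_k$ with $L(\beta)\cap L(\beta')\ne\emptyset$.
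\end{maintheorem}

The first sum is at least $I_k^2/((k+1)I_{k+1})$ and the second is at least $I_{k-1}$, so this strengthens \cite[Theorem B]{GRSU}. The inequality itself does not need $\phi(0)<\infty$ (Remark \ref{rem_domain}).

For a valuated matroid we have $\magn(S)\le p(S)$, with equality exactly when $D^S$ is a $0/1$-matrix. Thus Theorem \ref{thmB} also determines when \eqref{eq_A} is an equality. Over a local field $p(S)$ is unbounded, but for $q<1$ the magnitude is bounded. This leads to an optimal constant that does not depend on $n$ (Corollary \ref{cor_local}).

\subsection*{An averaged inequality for valuated bimatroids}
A \textbf{valuated bimatroid} on the rows $E$ and the columns $F$ amounts to a valuated matroid $\nu$ of rank $n$ on $E\sqcup F$ with $\nu(E)=0$. A minor is a pair $(X,Y)$ of subsets $X\subseteq E$ and $Y\subseteq F$ of the same size. It has the weight $\omega(X,Y)=q^{\nu((E-X)\cup Y)}$ and is \textbf{regular} if this weight is positive. Let $R_k$ be the total weight of the minors of size $k$. For a regular minor, let $m(X,Y)$ be the number of rows $i\notin X$ such that $(X\cup i,Y\cup j)$ is regular for some $j\notin Y$.

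\begin{maintheorem}\label{thmC}
Suppose that $k\ge1$ and $R_{k+1}>0$. Let $\bar m$ be the $\omega$-weighted mean of $m(X,Y)$ over the regular minors of size $k-1$. Then $1<\bar m\le n-k+1$ and
\[
R_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{\bar m-1}\Big)R_{k-1}R_{k+1}.
\]
\end{maintheorem}

Replacing $\bar m$ by $n-k+1$, and doing the same for the transpose, gives back \cite[Theorem C]{GRSU}, whose non-valuated case is due to R\"ohrle and Ulirsch \cite{RU}.

\subsection*{Powers of Lorentzian coefficients}
Inequality \eqref{eq_mean} is one endpoint of a family of sharp inequalities that require no valuation at all.

\begin{maintheorem}\label{thmD}
Let $\Phi=\sum_{S\subseteq E}u(S)x^Sz^{d-|S|}$ be a Lorentzian polynomial of degree $d$ with $u(\emptyset)>0$, so that the support of $u$ consists of the independent sets of a matroid. Let $0<t\le1$, and define $I_k$ and $\bar p$ using $w=u^t$. If $k\ge1$ and $I_{k+1}>0$, then
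\[
I_k^2\ \ge\ \Big(1+\frac1k\Big)\Big(1+\frac1{d-k}\Big)^{t}\Big(1+\frac1{\bar p-1}\Big)^{1-t}I_{k-1}I_{k+1}.
\]
\end{maintheorem}

Equality is attained for all $k<d\le n$ and all $t$, and for $t>1$ even the factor $1+\frac1k$ is lost (Example \ref{ex_sharp}). For a valuated matroid we may take $d=r$ and $u(S)=\sum_{B\supseteq S}q^{\nu(B)/t}$. Then $u(S)^t\to q^{\widetilde\nu(S)}$ as $t\to0$, and we recover \eqref{eq_mean}.

All four theorems rest on Theorem \ref{thm_global}, which turns bounds on the individual local matrices into a global inequality without passing to the worst of them. Its proof uses the inductive Bochner-type argument familiar from \cite{Opp,SvH,BH,CP}. Compare also the discrete Brascamp--Lieb inequality of Chen and Wang \cite{CW}, which retains the matrices $\J-D^\alpha$ pointwise in order to bound variances.

\section{Local matrices of valuated matroids and Lorentzian polynomials}

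We write $A\preceq B$ if $B-A$ is positive semidefinite. In this section we prove two bounds of the form $D\preceq\lambda\J$.

The ultrametric structure in the first bound, and the estimate $\magn(S)\le n-|S|$ that it implies, are due to \cite{ACDEHW}. We use the standard decomposition of an ultrametric into partitions.

\begin{proposition}\label{prop_ultra}
Let $w=q^\phi$ for an $M^\natural$-convex function $\phi$, and let $w(\alpha)>0$ and $L(\alpha)\neq\emptyset$. For $0\le\tau<1$, the relation $D^\alpha_{ij}\le\tau$ is an equivalence relation on $\{i\mid D^\alpha_{ii}\le\tau\}$. If $\Pi_\tau$ denotes its set of classes, then
\begin{equation}\label{eq_layers}
a^T(\J-D^\alpha)a=\int_0^1\sum_{C\in\Pi_\tau}\Big(\sum_{i\in C}a_i\Big)^2d\tau\ \ge\ 0.
\end{equation}
If $w$ is supported on subsets of $E$, then
\begin{equation}\label{eq_magbound}
\frac1{\magn(S)}\ \ge\ \int_0^1\frac{d\tau}{|\Pi_\tau|}\ \ge\ \frac1{|\Pi_0|},
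\end{equation}
and $\magn(S)=|\Pi_0|$ if and only if $D^S$ is a $0/1$-matrix. For a valuated matroid, $|\Pi_0|=p(S)$.
\end{proposition}

\begin{proof}
We apply \eqref{eq_exchange} to the homogenization of $\phi$. For the pair $\alpha+e_i+e_j$, $\alpha$ and $s=i$, the only possible $t$ is the homogenizing index. Hence
\begin{equation}\label{eq_submod}
w(\alpha+e_i+e_j)\,w(\alpha)\le w(\alpha+e_i)\,w(\alpha+e_j)\qquad\text{for all }i,j\in E,
\end{equation}
and so $D^\alpha_{ij}\le1$. For the pair $\alpha+e_l$, $\alpha+e_i+e_j$ and $s=l\notin\{i,j\}$ we must have $t\in\{i,j\}$. This gives
\[
D^\alpha_{ij}\le\max\{D^\alpha_{il},D^\alpha_{jl}\}\qquad\text{for }i,j,l\in L(\alpha),
\]
which is trivially true for $l\in\{i,j\}$ as well. So the relation is symmetric and transitive. Formula \eqref{eq_layers} follows because $1-D^\alpha_{ij}$ is the length of $\{\tau\in[0,1)\mid D^\alpha_{ij}\le\tau\}$.

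If $w$ is supported on subsets, then $D^S$ has zero diagonal. Every $\Pi_\tau$ is then a partition of $L(S)$ that coarsens $\Pi_0$, and \eqref{eq_magbound} follows from the Cauchy--Schwarz inequality. An entry $D^S_{ij}\in(0,1)$ forces $|\Pi_\tau|<|\Pi_0|$ for $\tau\ge D^S_{ij}$, whence $\magn(S)<|\Pi_0|$. If there is no such entry, then $\Pi_\tau=\Pi_0$ for all $\tau$, and a vector with equal sums on the classes shows that $\magn(S)=|\Pi_0|$. Finally, for a valuated matroid, $D^S_{ij}=0$ means that $i$ and $j$ are equal or parallel in the contraction by $S$.
\end{proof}

The second bound is needed only for Theorem \ref{thmD}. Its proof iterates the trace estimate that Vyb\'iral \cite{Vyb} and Khare \cite{Kha} use for Schur products, and it ends with an integral representation in the manner of Schoenberg \cite{Sch}.

\begin{proposition}\label{prop_power}
Let $D$ be a symmetric $p\times p$ matrix, $p\ge2$, with non-negative entries and zero diagonal. If $D\preceq\rho\J$ with $\rho>0$, then
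\[
\big(D_{ij}^t\big)\ \preceq\ \rho^t\Big(1-\frac1p\Big)^{1-t}\J\qquad\text{for all }0<t\le1.
\]
\end{proposition}

\begin{proof}
Put $\kappa(\theta)=\frac{1+(p-1)\theta}p$. We first claim that a symmetric $p\times p$ matrix $A$ with unit diagonal satisfies
\begin{equation}\label{eq_square}
A\succeq\kappa(\theta)\J\quad\Longrightarrow\quad(A_{ij}^2)\succeq\kappa(\theta^2)\J\qquad\text{for }\theta\ge0.
\end{equation}
We may increase $\theta$ until $A-\kappa\J$ is singular, where $\kappa=\kappa(\theta)$. This matrix is then the Gram matrix of vectors $z_1,\dots,z_p\in\R^{p-1}$ with $|z_i|^2=1-\kappa$, and
\[
A_{ij}^2=\kappa^2+2\kappa\langle z_i,z_j\rangle+\langle z_i,z_j\rangle^2.
\]
The middle term is positive semidefinite. For $a\in\R^p$ and $Z=\sum_ia_iz_iz_i^T$ we have
\[
\sum_{i,j}a_ia_j\langle z_i,z_j\rangle^2=\operatorname{tr}(Z^2)\ge\frac{(\operatorname{tr}Z)^2}{p-1}=\frac{(1-\kappa)^2}{p-1}\Big(\sum_ia_i\Big)^2.
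\]
Since $\kappa^2+\frac{(1-\kappa)^2}{p-1}=\kappa(\theta^2)$, the claim follows.

Now let $A_s=(e^{-sD_{ij}})$ for $s>0$ and let $\rho'=\rho p/(p-1)$. Expanding the entrywise exponential of $s(\rho\J-D)\succeq0$ and using Schur's product theorem, we find
\[
A_s\succeq e^{-s\rho}\J\succeq(1-s\rho)\J=\kappa(1-s\rho')\J.
\]
Start from $A_{s/N}$, where $N\ge s\rho'$ is a power of $2$, and apply \eqref{eq_square} repeatedly. This gives $A_s\succeq\kappa\big((1-s\rho'/N)^N\big)\J$. Letting $N\to\infty$, we obtain
\[
\J-A_s\ \preceq\ \Big(1-\frac1p\Big)\big(1-e^{-s\rho'}\big)\J.
\]
For $0<t<1$ and $x\ge0$ we have $x^t=\frac t{\Gamma(1-t)}\int_0^\infty(1-e^{-sx})s^{-1-t}ds$. Integration therefore yields $(D_{ij}^t)\preceq(1-\frac1p)\rho'^{\,t}\J$, which is the assertion. The case $t=1$ is the hypothesis.
\end{proof}

\section{Bordered Hessians -- a local-to-global inequality}

We write a homogeneous polynomial as $f=\sum_\gamma f_\gamma x^\gamma/\gamma!$ and put $\partial_b=\sum_jb_j\partial_j$ for $b\in\R^E$. A set is called $M$-convex if the function that is $0$ on it and $\infty$ elsewhere is $M$-convex. We need four facts from \cite{BH}, of which the first may serve as a definition.
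\begin{itemize}
\item[(L1)] A homogeneous polynomial $f$ of degree $d\ge2$ with non-negative coefficients is \textbf{Lorentzian} if and only if its support is $M$-convex (or empty) and the Hessian of $\partial^\alpha f$ has at most one positive eigenvalue for all $|\alpha|=d-2$ \cite[Theorem 2.25]{BH}.
\item[(L2)] Partial derivatives and non-negative linear substitutions preserve the Lorentzian property \cite[Theorem 2.10, Corollary 2.11]{BH}.
\item[(L3)] The Hessian of a Lorentzian polynomial has at most one positive eigenvalue at every point of the positive orthant \cite[Theorem 2.16]{BH}.
\item[(L4)] If $\nu$ is $M$-convex, then $f_\nu=\sum_\alpha q^{\nu(\alpha)}x^\alpha/\alpha!$ is Lorentzian \cite[Theorem 3.14]{BH}.
\end{itemize}

We also use some linear algebra. Let $\cH$ be a symmetric bilinear form with at most one positive eigenvalue, and let $\cH(o,o)>0$. Then $\cH$ is negative semidefinite on the orthogonal complement of $o$. Hence
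\begin{equation}\label{eq_reverse}
\cH(v,v)\le\frac{\cH(v,o)^2}{\cH(o,o)},\qquad\text{and}\qquad\cH(v,o)=\cH(v,v)=0\ \Longrightarrow\ v\in\ker\cH.
\end{equation}

In the numerical formulas of this section, a polynomial stands for its value at $\one=(1,\dots,1)$.

\begin{definition}
Let $k\ge1$ and let $f,g,h$ be real homogeneous polynomials of degrees $k+1$, $k$, $k-1$. Their \textbf{bordered Hessian} is the form on $\R\times\R^E$ given by
\[
\cH(v,v)=hy^2+2y\sum_ia_i\partial_ig+\sum_{i,j}a_ia_j\partial_i\partial_jf\qquad\text{for }v=(y,a).
\]
We write $\cH_\alpha$ for the bordered Hessian of $(\partial^\alpha f,\partial^\alpha g,\partial^\alpha h)$, and $\cH_i=\cH_{e_i}$. The triple is \textbf{admissible} if
\begin{itemize}
\item $f$ is a non-zero Lorentzian polynomial,
\item every monomial of $g$ or $h$ divides a monomial of $f$, and
\item $\cH_\alpha$ has at most one positive eigenvalue for all $|\alpha|=k-1$.
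\end{itemize}
\end{definition}

Variables that do not occur in $f$ do not occur in $g$ or $h$ either, and we discard them. For $k\ge2$, each triple $(\partial_if,\partial_ig,\partial_ih)$ is then admissible. With $o=(0,\one)$ and $\epsilon_i=(0,e_i)$, Euler's identity gives
\begin{equation}\label{eq_euler}
\sum_i\cH_i=(k-1)\cH,\qquad\cH_i(v,o)=(k-1)\cH(v,\epsilon_i),\qquad\cH_i(o,o)=k(k-1)\partial_if>0.
\end{equation}

\begin{proposition}\label{prop_bordered}
The bordered Hessian of an admissible triple has at most one positive eigenvalue.
\end{proposition}

\begin{proof}
For $k=1$ this is part of the definition, and we proceed by induction. Applying \eqref{eq_reverse} to each $\cH_i$ and summing with the help of \eqref{eq_euler}, we get
\begin{equation}\label{eq_bochner}
\cH(v,v)\ \le\ \sum_i\frac{\cH(v,\epsilon_i)^2}{k\,\partial_if}\qquad\text{for all }v.
\end{equation}
Let $H$ be the Hessian of $f$ at $\one$. If $Ha=0$ and $v=(1,sa)$, then the right side of \eqref{eq_bochner} does not depend on $s\in\R$, while the left side is $h+2s\,\nabla g\cdot a$. Thus $\nabla g$ is orthogonal to $\ker H$, and there is an $a_0$ with $Ha_0=-\nabla g$.

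The vector $v_0=(1,a_0)$ is $\cH$-orthogonal to all $\epsilon_i$, so $\cH(v_0,v_0)\le0$ by \eqref{eq_bochner}. Therefore $\cH$ is the orthogonal sum of $H$ and a non-positive form on a line, and (L3) finishes the proof.
\end{proof}

\begin{theorem}\label{thm_global}
Every admissible triple satisfies
\[
\frac{g^2}f\ \ge\ h+\Sigma(f,g),\qquad\text{where}\qquad\Sigma(f,g)=\sum_{|\beta|=k,\ \partial^\beta f\ne0}\frac{g_\beta^2}{\beta!\,\partial^\beta f}.
\]
Equality holds if and only if there is a $b\in\R^E$ such that $b\cdot\gamma$ is constant on the support of $f$ and the polynomial identities $g=\partial_bf$ and $h=\partial_bg$ hold.
\end{theorem}

\begin{proof}
For every $a\in\R^E$ we have
\begin{equation}\label{eq_moment}
\sum_{i,j}a_ia_j\partial_i\partial_jf+\sum_ia_i^2\partial_if=\sum_\gamma\frac{f_\gamma}{\gamma!}(a\cdot\gamma)^2.
\end{equation}
We choose
\[
a_i=\frac{\partial_ig}{\partial_if}-\frac gf\qquad\text{and}\qquad v=(1,a).
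\]
Euler's identity gives $\sum_ia_i\partial_if=kg-(k+1)g=-g$, and hence $\cH(v,o)=kg+k\sum_ia_i\partial_if=0$. As $\cH(o,o)=k(k+1)f>0$, Proposition \ref{prop_bordered} implies $\cH(v,v)\le0$.

For this $a$, the right side of \eqref{eq_moment} equals $g^2/f+V$, where
\[
V=\sum_\gamma\frac{f_\gamma}{\gamma!}\Big(a\cdot\gamma+\frac gf\Big)^2\ge0.
\]
Moreover $2a_i\partial_ig-a_i^2\partial_if=(\partial_ig)^2/\partial_if-(g/f)^2\partial_if$. Substituting these into the definition of $\cH$, we arrive at the identity
\begin{equation}\label{eq_step}
k\,\frac{g^2}f\ =\ h+\sum_i\frac{(\partial_ig)^2}{\partial_if}+V-\cH(v,v).
\end{equation}
If $k=1$, the sum in \eqref{eq_step} is $\Sigma(f,g)$. If $k\ge2$, then by induction it is at least
\[
\sum_i\big(\partial_ih+\Sigma(\partial_if,\partial_ig)\big)=(k-1)h+k\,\Sigma(f,g).
\]
In both cases the inequality follows.

Suppose that equality holds. Then $V=0$ and $\cH(v,v)=0$, so $v\in\ker\cH$ by \eqref{eq_reverse}. If $k\ge2$, then \eqref{eq_euler} gives $\cH_i(v,o)=0$, so that $\cH_i(v,v)\le0$ for all $i$. These numbers add up to zero, and thus $v\in\ker\cH_i$ for all $i$. Repeating this argument, we find $v\in\ker\cH_\alpha$ for all $|\alpha|=k-1$. For $b=-a$ this reads
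\[
g_{\alpha+e_i}=\sum_jb_jf_{\alpha+e_i+e_j}\qquad\text{and}\qquad h_\alpha=\sum_jb_jg_{\alpha+e_j},
\]
that is, $g=\partial_bf$ and $h=\partial_bg$. Finally, $V=0$ says that $b\cdot\gamma$ is constant on the support of $f$.

Conversely, let $b$ be as in the statement, with $b\cdot\gamma=c$ on the support of $f$. For fixed $\beta$, the number $b_j$ is the same for all $j$ with $f_{\beta+e_j}>0$. Hence $g_\beta^2/\partial^\beta f=\sum_jb_j^2f_{\beta+e_j}$, and so $\Sigma(f,g)=\sum_jb_j^2\partial_jf$. By \eqref{eq_moment} we get $h+\Sigma(f,g)=c^2f$, while $g=cf$.
\end{proof}

\section{From local matrices to log-concavity}

By a \textbf{discrete polymatroid} we mean a subset of some $\Delta_E^{\le r}$ that contains $0$ and has an $M$-convex homogenization. The independent sets of a matroid are an example. By the exchange property, a discrete polymatroid is closed downwards, its points of any fixed size form an $M$-convex set, and each point that is not of maximal size lies below a point of size one larger.

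\begin{proposition}\label{prop_master}
Let the support of $w$ be a discrete polymatroid, and let $k\ge1$ and $I_{k+1}>0$. Suppose that $D^\alpha\preceq\lambda_\alpha\J$ with $\lambda_\alpha>0$ for every $\alpha\in\cI_{k-1}$. Then
\begin{equation}\label{eq_master}
\frac{I_k^2}{I_{k+1}}\ \ge\ \sum_{\beta\in\cI_k}\frac{w(\beta)}{\beta!\,\ext(\beta)}+\sum_{\alpha\in\cI_{k-1}}\frac{w(\alpha)}{\alpha!\,\lambda_\alpha}.
\end{equation}
The first sum is at least $I_k^2/((k+1)I_{k+1})$, with equality if and only if $\ext$ is constant on $\cI_k$. In particular,
\begin{equation}\label{eq_master2}
I_k^2\ \ge\ \Big(1+\frac1k\Big)I_{k+1}\sum_{\alpha\in\cI_{k-1}}\frac{w(\alpha)}{\alpha!\,\lambda_\alpha}.
\end{equation}
\end{proposition}

\begin{proof}
Consider the polynomials
\[
f=\sum_{\gamma\in\cI_{k+1}}w(\gamma)\frac{x^\gamma}{\gamma!},\qquad g=\sum_{\beta\in\cI_k}w(\beta)\frac{x^\beta}{\beta!},\qquad h=\sum_{\alpha\in\cI_{k-1}}\frac{w(\alpha)}{\lambda_\alpha}\frac{x^\alpha}{\alpha!}.
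\]
Let $|\alpha|=k-1$. If $w(\alpha)=0$, then $\cH_\alpha=0$. Otherwise, for $v=(y,a)$, put $c_i=a_iw(\alpha+e_i)/w(\alpha)$ for $i\in L(\alpha)$ and $\sigma=\sum_ic_i$. Then
\[
\cH_\alpha(v,v)=w(\alpha)\Big(\frac{y^2}{\lambda_\alpha}+2y\sigma+c^TD^\alpha c\Big)\ \le\ \frac{w(\alpha)}{\lambda_\alpha}(y+\lambda_\alpha\sigma)^2.
\]
So $\cH_\alpha$ has at most one positive eigenvalue. The same holds for its restriction to $y=0$, which is the Hessian of $\partial^\alpha f$. Thus $f$ is Lorentzian by (L1), and $(f,g,h)$ is admissible.

Since $\partial^\beta f(\one)=w(\beta)\ext(\beta)$, Theorem \ref{thm_global} gives \eqref{eq_master}. The remaining claims follow from the Cauchy--Schwarz inequality and the identity $\sum_\beta w(\beta)\ext(\beta)/\beta!=(k+1)I_{k+1}$.
\end{proof}

We begin with Theorem \ref{thmB}, since Theorem \ref{thmA} follows from it.

\begin{proof}[Proof of Theorem \ref{thmB}]
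Every $\alpha\in\cI_{k-1}$ lies below a point of $\cI_{k+1}$, so $D^\alpha\ne0$ and $\lambda_\alpha=1-1/\magn(\alpha)$ is positive. By Proposition \ref{prop_ultra} and the definition of the magnitude, $D^\alpha\preceq\lambda_\alpha\J$. Now \eqref{eq_master} is \eqref{eq_B}.

Let $f,g,h$ be as in the preceding proof. Suppose that equality holds, and take $b$ from Theorem \ref{thm_global}. For $\beta\in\cI_k$, the vector $b$ is constant on $L(\beta)$. So $g=\partial_bf$ gives $\ext(\beta)=1/b_j$ for all $j\in L(\beta)$, and this implies the stated condition.

Conversely, the condition allows us to define $b_j=1/\ext(\beta)$ whenever $\beta\in\cI_k$ and $j\in L(\beta)$. We put $b_j=0$ for all other $j$. Then $g=\partial_bf$. The value $b\cdot\gamma$ does not change under a single exchange within $\cI_{k+1}$. Such exchanges connect this $M$-convex set, so $b\cdot\gamma$ is constant on it.

It remains to compute $h$. Fix $\alpha\in\cI_{k-1}$, and let $c_j=b_jw(\alpha+e_j)/w(\alpha)$ for $j\in L(\alpha)$ and $\sigma=\sum_jc_j$. The identity $g=\partial_bf$ gives $D^\alpha c=\one$, and in particular $\sigma>0$. Hence $c/\sigma$ is a critical point of the convex function $a^T(\J-D^\alpha)a$ on the hyperplane $\sum_ia_i=1$, with value $1-1/\sigma$. It follows that $\lambda_\alpha=1/\sigma$ and $h_\alpha=\sigma w(\alpha)=\sum_jb_jw(\alpha+e_j)$. Thus $h=\partial_bg$, and equality holds by Theorem \ref{thm_global}.
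\end{proof}

\begin{remark}\label{rem_domain}
Inequality \eqref{eq_B} remains true when $\phi(0)=\infty$. Take the same $f,g,h$. The restriction of $\phi$ to $\Delta_E^{k+1}$ is $M$-convex, so $f$ is Lorentzian by (L4). The divisibility condition follows from \eqref{eq_exchange}, with $s$ the homogenizing index. For $w(\alpha)>0$, the computation of $\cH_\alpha$ is unchanged by \eqref{eq_submod}. For $w(\alpha)=0$, the form $\cH_\alpha$ is the Hessian of $\partial_0^{r-k-1}\partial^\alpha f_{\widehat\phi}$, where $\widehat\phi$ is the homogenization of $\phi$, and so it has at most one positive eigenvalue by (L4) and (L1).
\end{remark}

\begin{proof}[Proof of Theorem \ref{thmA}]
Inequality \eqref{eq_A} follows from Theorem \ref{thmB} and $\magn(S)\le p(S)$. Inequality \eqref{eq_mean} follows from \eqref{eq_master2} and the convexity of $p\mapsto p/(p-1)$.

Suppose that \eqref{eq_ULC} is an equality. Then $\ext$ is constant on $\cI_k$, and $\magn(S)=p(S)=n-k+1$ for all $S\in\cI_{k-1}$. By Proposition \ref{prop_ultra}, we have $L(S)=E-S$ and $D^S_{ij}=1$ for $i\ne j$. With $\xi_i=w(S\cup i)/w(S)$, this gives
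\[
\ext(S\cup i)=\sum_{j\notin S}\xi_j-\xi_i,
\]
so all $\xi_i$ are equal. Their maximum is $1$ by the definition of $\widetilde\nu$. Hence $w(S\cup\{i,j\})=w(S)$ for all distinct $i,j\notin S$. Therefore a single exchange in a set of $\cI_{k+1}$ does not alter its weight, and $w$ is constant on all $(k+1)$-sets.

Conversely, if $w=c$ on all $(k+1)$-sets, then $w=c$ on all smaller sets. So $I_j=c\binom nj$ for $j\le k+1$, and equality holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use Theorem \ref{thm_global} twice, first for the rows and then for the columns. For $Y\subseteq F$ let $w(Y)=\sum_X\omega(X,Y)$. Since $E$ is a basis, the support of $w$ consists of the independent subsets of $F$, and $I_j=R_j$ for all $j$.

Fix $Y\in\cI_{k-1}$ and $a\in\R^F$, and let $\Psi=\partial^Yf_\nu$. By (L4) and (L2), $\Psi$ is Lorentzian of degree $s=n-k+1\ge2$. Let $f,g,h$ be the polynomials in the row variables obtained from $\Psi$, $\partial_a\Psi$, $\partial_a^2\Psi$ by setting the column variables to zero. This triple is admissible:
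\begin{itemize}
\item $f$ is non-zero, and it is Lorentzian by (L2).
\item Every independent set $T\cup Y$ with $T\subseteq E$ extends to a basis within $E\cup Y$, which gives the divisibility condition.
\item For $|\alpha|=s-2$, the form $\cH_\alpha$ is a pullback of the Hessian of $\partial^\alpha\Psi$.
\end{itemize}

Let $\mathcal T$ be the collection of $(s-1)$-sets $T\subseteq E$ such that $T\cup Y\cup j$ is a basis for some $j\in F-Y$. It contains the support of $g$, and
\[
\sum_{T\in\mathcal T}\partial^Tf(\one)=\sum_X\omega(X,Y)\,m(X,Y)=:m_Yw(Y).
\]
The Cauchy--Schwarz inequality gives $\Sigma(f,g)\ge g(\one)^2/(m_Yw(Y))$. Since $f(\one)=w(Y)$, Theorem \ref{thm_global} yields
\[
\sum_{\substack{j,j'\in F-Y\\ j\ne j'}}a_ja_{j'}w(Y\cup\{j,j'\})\ \le\ \Big(1-\frac1{m_Y}\Big)\frac1{w(Y)}\Big(\sum_{j\in F-Y}a_jw(Y\cup j)\Big)^2.
\]
As $a$ is arbitrary, $D^Y\preceq(1-1/m_Y)\J$. The matrix $D^Y$ is non-negative and non-zero, so $m_Y>1$. The $w$-weighted mean of the $m_Y$ is $\bar m$, and the theorem follows from \eqref{eq_master2} and the convexity of $m\mapsto m/(m-1)$.
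\end{proof}

\begin{proof}[Proof of Theorem \ref{thmD}]
Let $S\in\cI_{k-1}$ and $s=d-k+1\ge2$, and let $D$ be the local matrix of $u$ at $S$. Up to the factor $(s-2)!$, the Hessian of $\partial_z^{s-2}\partial^S\Phi$ in $z$ and the variables indexed by $L(S)$ is
\[
\begin{pmatrix}s(s-1)\,u(S)&(s-1)\,u(S+e_j)\\(s-1)\,u(S+e_i)&u(S+e_i+e_j)\end{pmatrix}.
\]
By (L1), the Schur complement of the upper left entry is negative semidefinite. This means that $D\preceq\rho\J$ with $\rho=1-1/s$.

If $i$ and $j$ are parallel in the contraction by $S$, then $D_{ij}=0$. So $e_i-e_j$ is isotropic for the positive semidefinite matrix $\rho\J-D$, and the rows $i$ and $j$ of $D$ coincide. Thus $D$ arises from a principal submatrix of size $p(S)$ by repeating rows and columns. The local matrix of $w=u^t$ is $(D_{ij}^t)$, and Proposition \ref{prop_power} shows that we may take
\[
\lambda_S=\rho^t\Big(1-\frac1{p(S)}\Big)^{1-t}
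\]
in \eqref{eq_master2}. We conclude by the convexity of $p\mapsto(p/(p-1))^{1-t}$.
\end{proof}

\section{Sharpness: examples and an open question}

\begin{example}[Matroid designs]\label{ex_designs}
For a trivial valuation, all $D^S$ are $0/1$-matrices, and $\ext(T)$ is the number of elements outside the closure of $T$. So \eqref{eq_A} is an equality exactly when any two flats of rank $k$ whose union is not $E$ have the same size. For $k=r-1$ this includes all direct sums of matroids with equicardinal hyperplanes.

For instance, take $U_{1,1}\oplus U_{2,m}$ and $k=2$. Then \eqref{eq_A} is an equality and $I_2^2/(I_1I_3)=\frac{m(m+1)}{2(m-1)}$ tends to infinity with $m$. The constants in \eqref{eq_ULC} and in \cite[Theorem 1.4]{CP} both tend to $\frac32$. The constant in \eqref{eq_mean} tends to $\frac94$, since $\bar p=\frac{3m}{m+1}$.
\end{example}

The next result is a valuated counterpart of the bound for matroids over finite fields in \cite[Corollary 1.13]{CP}.

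\begin{corollary}\label{cor_local}
Let $K$ be a discretely valued field with value group $\Z$ and a residue field with $\ell$ elements, and let $q<1$. Let $\nu(B)=\val\det(v_i)_{i\in B}$ for vectors $v_1,\dots,v_n$ spanning $K^r$. For $1\le k<r$ and $d=r-k+1$ we have
\[
I_k^2\ \ge\ \Big(1+\frac1k\Big)\frac{(\ell^d-1)(\ell^{d-1}-q)}{(\ell^d-q)(\ell^{d-1}-1)}\,I_{k-1}I_{k+1}.
\]
For all $K$, $q$, $r$, and $k$, this is the best constant that is valid for every $n$.
\end{corollary}

\begin{proof}
Let $O$ be the valuation ring and $\pi$ a uniformizer. The valuation of a vector is the least valuation of its coordinates. A change of basis adds a constant to $\nu$, so we may assume that the $v_i$ generate $O^r$. Their wedge products then generate all exterior powers of $O^r$, and hence $\widetilde\nu(S)=\val\bigwedge_{i\in S}v_i$.

Fix $S\in\cI_{k-1}$. The quotient of $O^r$ by its intersection with the span of $S$ is isomorphic to $O^d$. For $i\in L(S)$, let $u_i$ be a primitive vector of $O^d$ proportional to the image of $v_i$. Then $D^S_{ij}=q^{\val(u_i\wedge u_j)}$. For $q^m\le\tau<q^{m-1}$, two indices lie in the same class of $\Pi_\tau$ exactly when they define the same point of $\mathbb P^{d-1}(O/\pi^m)$. This space has $N_m=\ell^{(m-1)(d-1)}\frac{\ell^d-1}{\ell-1}$ points. By \eqref{eq_magbound},
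\[
1-\frac1{\magn(S)}\ \le\ 1-\sum_{m\ge1}\frac{q^{m-1}-q^m}{N_m}\ =\ \frac{(\ell^d-q)(\ell^{d-1}-1)}{(\ell^d-1)(\ell^{d-1}-q)},
\]
and the inequality follows from \eqref{eq_master2}.

For optimality, let the $v_i$ be representatives of $O^r/\pi^MO^r$ and let $M\to\infty$. The function $q^{\val}$ is continuous. So, for $j\le r$, the number $j!\,I_j/n^j$ converges to the expectation of $q^{\val(y_1\wedge\dots\wedge y_j)}$, where the $y_i$ are independent Haar-random vectors in the completion of $O^r$. Given $y_1,\dots,y_i$, the image of $y_{i+1}$ in the corresponding quotient of rank $r-i$ is Haar-random. It has valuation $m$ with probability $\ell^{-m(r-i)}(1-\ell^{-(r-i)})$. The expectation is therefore
\[
\prod_{i=0}^{j-1}\frac{\ell^{r-i}-1}{\ell^{r-i}-q},
\]
and $I_k^2/(I_{k-1}I_{k+1})$ tends to the stated constant.
\end{proof}

\begin{example}[The constant and the range in Theorem \ref{thmD}]\label{ex_sharp}
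Let $d\le n$ and let $\Phi$ be the elementary symmetric polynomial of degree $d$ in $x_1+z,\dots,x_n+z$. Then $I_k=\binom nd^t\binom dk^t\binom nk^{1-t}$ and $\bar p=n-k+1$, so equality holds for all $k<d$ and all $t$.

Next, the polynomial
\[
z^d+(x_1+x_2)z^{d-1}+\Big(2-\frac2d\Big)x_1x_2z^{d-2}
\]
is Lorentzian by (L1). It has $I_1^2/(I_0I_2)=4/(2-\frac2d)^t$. For any $t>1$ this is less than $2$ once $d$ is large.
\end{example}

\begin{example}[Volumes of parallelotopes]
Let $v_1,\dots,v_n$ span $\R^d$. The polynomial $\det(z\,\mathrm{Id}+\sum_ix_iv_iv_i^T)$ is stable with non-negative coefficients, and hence Lorentzian by \cite[Proposition 2.2]{BH}. Its coefficient $u(S)$ is the squared volume of the parallelotope spanned by $S$. By Theorem \ref{thmD}, the sums $V_k$ of the $s$-th powers of the $k$-dimensional volumes satisfy \eqref{eq_ULC} for all $0<s\le2$. Since $V_0=1$, the sequence $\big(V_k/\binom nk\big)^{1/k}$ is non-increasing. For these exponents, this is the vector-valued Maclaurin inequality proposed by Brazitikos and McIntyre \cite{BM}.
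\end{example}

Theorem \ref{thmC} treats rows and columns differently, and we do not know its best form. For a regular minor $(X,Y)$, consider the bipartite graph of all pairs $(i,j)$ for which $(X\cup i,Y\cup j)$ is a regular minor of the next size. Our $m(X,Y)$ counts the rows that are not isolated in this graph.

\begin{question}
Does Theorem \ref{thmC} remain true when $m(X,Y)$ is replaced by the size of a maximum matching in this graph?
\end{question}

A positive answer would contain both Theorem \ref{thmC} and its transpose.

\begin{thebibliography}{ACD+26}

\bibitem[ACD+26]{ACDEHW} F.~Ardila-Mantilla, S.~Cristancho, G.~Denham, C.~Eur, J.~Huh, and B.~Wang, \emph{Tree metrics and log-concavity for matroids}, arXiv:2601.02547.

\bibitem[AHK18]{AHK} K.~Adiprasito, J.~Huh, and E.~Katz, \emph{Hodge theory for combinatorial geometries}, Ann. of Math. \textbf{188} (2018).

\bibitem[ALOV24]{ALOV} N.~Anari, K.~Liu, S.~Oveis Gharan, and C.~Vinzant, \emph{Log-concave polynomials III: Mason's ultra-log-concavity conjecture for independent sets of matroids}, Proc. Amer. Math. Soc. \textbf{152} (2024).

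\bibitem[BH20]{BH} P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. \textbf{192} (2020).

\bibitem[BM22]{BM} S.~Brazitikos and F.~McIntyre, \emph{Vector-valued Maclaurin inequalities}, Commun. Contemp. Math. (2022).

\bibitem[CP21]{CP} S.~H. Chan and I.~Pak, \emph{Log-concave poset inequalities}, arXiv:2110.10740.

\bibitem[CW26]{CW} Z.~Chen and S.~Wang, \emph{High-dimensional ultra-log-concave distributions}, arXiv:2609.23994.

\bibitem[DLM26]{DLM} Y.~Dong, Y.~Liu, and J.~Mao, \emph{A weighted inequality for matroid flats and log-concavity of Whitney numbers}, arXiv:2610.29893.

\bibitem[DW92]{DW} A.~Dress and W.~Wenzel, \emph{Valuated matroids}, Adv. Math. \textbf{93} (1992).

\bibitem[GRSU24]{GRSU} J.~Giansiracusa, F.~Rinc\'on, V.~Schleis, and M.~Ulirsch, \emph{Log-concavity for independent sets of valuated matroids}, arXiv:2407.05808.

\bibitem[Kha21]{Kha} A.~Khare, \emph{Sharp nonzero lower bounds for the Schur product theorem}, Proc. Amer. Math. Soc. \textbf{149} (2021).

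\bibitem[Lei13]{Lei} T.~Leinster, \emph{The magnitude of metric spaces}, Doc. Math. \textbf{18} (2013).

\bibitem[MNY21]{MNY} S.~Murai, T.~Nagaoka, and A.~Yazawa, \emph{Strictness of the log-concavity of generating polynomials of matroids}, J. Combin. Theory Ser. A \textbf{181} (2021).

\bibitem[Mur97]{Mur} K.~Murota, \emph{Matroid valuation on independent sets}, J. Combin. Theory Ser. B \textbf{69} (1997).

\bibitem[Opp18]{Opp} I.~Oppenheim, \emph{Local spectral expansion approach to high dimensional expanders, Part I: Descent of spectral gaps}, Discrete Comput. Geom. \textbf{59} (2018).

\bibitem[RU24]{RU} F.~R\"ohrle and M.~Ulirsch, \emph{Logarithmic concavity of bimatroids}, arXiv:2402.15317.

\bibitem[Sch38]{Sch} I.~J. Schoenberg, \emph{Metric spaces and positive definite functions}, Trans. Amer. Math. Soc. \textbf{44} (1938).

\bibitem[SvH19]{SvH} Y.~Shenfeld and R.~van Handel, \emph{Mixed volumes and the Bochner method}, Proc. Amer. Math. Soc. \textbf{147} (2019).

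\bibitem[Vyb20]{Vyb} J.~Vyb\'iral, \emph{A variant of Schur's product theorem and its applications}, Adv. Math. \textbf{368} (2020).

\end{thebibliography}

\end{document}
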